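\documentclass[oneside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\M}{\mathbb{M}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Cospan}{\operatorname{Cospan}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}

\begin{document}
\title[On fully dualizable objects in higher categories]{On fully dualizable objects in higher categories, handle cancellation and minimal presentations}
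\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a coherence theorem for fully dualizable objects in all dimensions. For $n\geq 2$, we show that $n$-dualizability can be tested by the existence of $3n-3$ adjoints, in place of the usual $2^n-1$. This leads to a presentation of the free symmetric monoidal higher category on an $n$-dualizable object with $18n-17$ cells, all coherences included.

We then prove that the least number of non-invertible generators in a presentation of this category is exactly $3n+1$. The proofs do not use the Cobordism Hypothesis. Granting it, the results describe the framed bordism category.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The Cobordism Hypothesis of Baez and Dolan \cite{BD}, in the form given to it by Lurie \cite{Lur}, identifies the framed bordism $(\infty,n)$-category with the free symmetric monoidal $(\infty,n)$-category on a fully dualizable object. Full dualizability is a property, which asks for infinitely many adjoints without choosing any. To describe the free category by generators and relations, one has to replace this property by a structure that is unique whenever it exists.

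In dimension two this was done by Pstr\k{a}gowski \cite{Pst}. He showed that \emph{coherent fully dual pairs} form such a structure in symmetric monoidal bicategories and, extending the methods of Schommer-Pries \cite{SP}, that they present the framed bordism bicategory. Ara\'ujo \cite{Ara1} proved a coherence theorem for $3$-dualizable objects in strict symmetric monoidal $3$-categories.

In dimension $n$, it is known to suffice that the object has a dual, that the evaluation and coevaluation have right adjoints, that their units and counits have right adjoints, and so on; see \cite{Ara1} and \cite[Appendix B]{SS}. This is a list of $2^n-1$ conditions. The aim of this paper is to find out how much data full dualizability really requires. The answer grows only linearly with $n$, and for generators we determine it exactly.

Write $u(f)$ and $c(f)$ for the unit and counit of an adjunction $f\dashv f^R$, treating duals of objects as adjoints. The \emph{handles} of an object $X$ are the $k$-morphisms $h_{k,i}$, for $0\le i\le k$, given by
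\[
h_{0,0}=X,\qquad h_{k+1,i}=u(h_{k,i})\quad(i\le k),\qquad h_{k+1,k+1}=c(h_{k,k}).
\]
If $X$ is the framed point, $h_{k,i}$ is a $k$-dimensional handle of index $i$. Throughout, $\M$ is a symmetric monoidal $(\infty,N)$-category and $n\le N$.

\begin{thma}[Three adjoints in each dimension, Theorem \ref{thm:three} and Proposition \ref{prop:independent}]
Let $2\le k<N$. A $k$-dualizable object of $\M$ is $(k+1)$-dualizable if and only if the three $k$-morphisms
\[
h_{k,0},\qquad h_{k,1}\otimes h_{k,2}\otimes\cdots\otimes h_{k,k-1},\qquad h_{k,k}
\]
have right adjoints. None of the three conditions can be omitted.
\end{thma}

Counting also the dual and the adjoints of evaluation and coevaluation, this gives $3n-3$ conditions for $n$-dualizability. Each can be made coherent using six cells. By a \emph{cell} we mean either a \emph{generator}, which is a freely adjoined morphism, or a \emph{relation}, which is a freely adjoined equivalence or higher homotopy.

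\begin{thmb}[Coherence for fully dualizable objects, Theorem \ref{thm:coherence}]
For $2\le n\le N$ there is a symmetric monoidal $(\infty,N)$-category $\F_n$, presented by $18n-17$ cells, with the following property. For every $\M$, evaluation at the generating object is an equivalence from $\Map^\otimes(\F_n,\M)$ to the space of $n$-dualizable objects of $\M$.
\end{thmb}

The linear growth is optimal, as the next result shows.

\begin{thmc}[Minimal presentations, Theorems \ref{thm:upper} and \ref{thm:lower}]
Every presentation of $\F_n$ has at least two generators in each of the dimensions $0$ and $1$, and at least three in each of the dimensions $2,\ldots,n$. There is a finite presentation with exactly these numbers of generators and no others. In particular, the least number of generators of $\F_n$ is $3n+1$.
\end{thmc}

Thus, although there are $k+1$ handles of dimension $k$, three $k$-morphisms always generate them, and two never do once $k\ge2$.

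We do not prove the Cobordism Hypothesis, for which see \cite{Lur,GP}, and we do not use it. Whenever it holds in dimension $n$, the Yoneda lemma gives $\mathbb{B}ord_n^{fr}\simeq\F_n$ for $N=n$, and Theorems B and C become statements about framed bordisms.

Several ingredients are due to others. Organizing dualizability by the index of handles, and the exchange principle that makes this possible, come from \cite[Section 3.4]{Lur}; see also the interchange lemma of \cite{SS}. For higher Morita categories, criteria with one condition for each index were proved by Bustillo Vazquez \cite{BV} and by Scheimbauer, Steffens and Stewart \cite{SSS}. We therefore make no claim to the reduction to handles, which leaves $n(n+1)/2$ conditions, although we prove it in the form we need. Uniqueness of coherent adjunctions is a theorem of Riehl and Verity \cite{RV}, and the finite form we use is the half-adjoint one of Riehl and Shulman \cite[Section 11]{RS}; compare \cite{Ara2}. What is new here is the passage from handles to three morphisms, the resulting presentation of linear size, and the optimality results.

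\subsection*{Description of specific chapters}

Chapter 1 sets up presentations and coherent adjunctions. Chapter 2 develops the algebra of handles and proves the criterion of Theorem A, from which Chapter 3 deduces Theorem B. Chapter 4 proves Theorem C and shows that the conditions on handles are independent.

\subsection*{Notation and terminology}

We fix $N\ge1$ and say \emph{category} for $(\infty,N)$-category. Let $D_k$ be the walking $k$-morphism and $\M_k=\Map(D_k,\M)$ the space of $k$-morphisms. Two $k$-morphisms are \emph{equivalent}, written $\simeq$, if they lie in the same component of $\M_k$. In particular, composing with an invertible $k$-morphism does not change the equivalence class. The symbol $1_x$ denotes the iterated identity of $x$, of the dimension required by the context.

We use that symmetric monoidal categories form a presentable $\infty$-category, and that the functors $\M\mapsto\M_k$ for $k\le N$ preserve filtered colimits and jointly detect equivalences.

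The \emph{$0$-fold Hom-category} of $\M$ is $\M$ itself, and a \emph{$(d+1)$-fold Hom-category} is a Hom-category of a $d$-fold one. We count the delooping $B\M$ as the $(-1)$-fold Hom-category. A $k$-morphism is then a $1$-morphism of a $(k-1)$-fold Hom-category $\HH$, and its adjoints are taken in the homotopy bicategory of $\HH$. For an object $X$ this means that $X^R=X^\vee$, with
\[
u(X)=\coev\colon I\to X^\vee\otimes X,\qquad c(X)=\ev\colon X\otimes X^\vee\to I.
\]
Inside $\HH$ we denote composition of $1$-morphisms and whiskering by juxtaposition, and composition of $2$-morphisms by $\circ$.

An object $X$ is \emph{$n$-dualizable} if there are sets $S_k\subseteq\pi_0\M_k$ for $0\le k<n$, with $X\in S_0$, such that every element of $S_k$ has a left and a right adjoint in $S_k$ and, for $k<n-1$, the units and counits of these adjunctions lie in $S_{k+1}$. For $n=N$ this is full dualizability in the sense of \cite{Lur}; see \cite[Appendix B]{SS}. Every object is $0$-dualizable.

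\section{Presentations and coherent adjunctions}

In this chapter we say what we mean by a presentation, and recall how to adjoin an adjoint using finitely many cells.

\subsection{Presentations}

The \emph{fold} of a map $A\to B$ is the map $B\sqcup_AB\to B$. For $k\le N$, let $\iota_{k,0}$ be the inclusion $\partial D_k\to D_k$, and let $\iota_{k,j+1}$ be the fold of $\iota_{k,j}$.

\begin{defin}
A \textbf{cell of type $(k,j)$} is the map of free symmetric monoidal categories induced by $\iota_{k,j}$. It is a \textbf{generator of dimension $k$} if $j=0$, and a \textbf{relation} if $j\ge1$. A \textbf{presentation} of $\M$ expresses it as the result of attaching a well-ordered sequence of cells, by pushouts, to the initial symmetric monoidal category.
\end{defin}

A relation of type $(k,1)$ is an equivalence between two parallel $k$-morphisms, one of type $(k,2)$ is a homotopy between two such equivalences, and so on. Note that a freely adjoined equivalence counts as a relation.

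Given $p\colon\mathbb{L}\to\M$, consider the map
\begin{equation}\label{eq:theta}
\theta_k(p)\colon\mathbb{L}_k\to\M_k\times_{\Map(\partial D_k,\M)}\Map(\partial D_k,\mathbb{L}).
\end{equation}
The spaces of solutions of lifting problems for a cell of type $(k,j)$ against $p$ are the fibres of the $j$-th iterated diagonal of $\theta_k(p)$.

\begin{defin}
A set $\A\subseteq\pi_0\M_k$ is \textbf{closed} if it contains the identities and is stable under the tensor product and under all $k$ compositions of $k$-morphisms. For $k=0$ we mean that it is a submonoid.
\end{defin}

A closed set determines a symmetric monoidal subcategory $\M_\A\subseteq\M$. It has the same morphisms as $\M$ in dimensions below $k$, and its $k$-fold Hom-categories are the full subcategories on the members of $\A$.

The $k$-morphisms with a right adjoint form a closed set. Indeed, adjunctions compose, while the tensor product and the remaining compositions are functors between $(k-1)$-fold Hom-categories and so preserve adjunctions.

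\begin{lem}\label{lem:cells}
Let $\mathbb{Q}$ have a presentation, let $Z\colon\mathbb{Q}\to\M$ be symmetric monoidal, and let $\A\subseteq\pi_0\M_k$ be closed. If $Z$ takes the generators of dimension $k$ into $\A$, then it takes every $k$-morphism into $\A$.
\end{lem}

\begin{proof}
For the inclusion $\M_\A\to\M$, the map $\theta_l$ is an equivalence when $l\neq k$ and an inclusion of components when $l=k$. Hence $Z$ lifts to $\M_\A$ one cell at a time.
\end{proof}

\subsection{Coherent adjunctions}

Let $f\colon a\to b$ be a $1$-morphism of a Hom-category $\HH$. Suppose we are given $g\colon b\to a$, $2$-morphisms $u\colon1_a\to gf$ and $c\colon fg\to1_b$, and a path $\alpha\colon(cf)\circ(fu)\simeq1_f$. Define
\[
\Psi\colon\Map(g,g)\to\Map(1_a,gf),\qquad\Psi(x)=(xf)\circ u.
\]
The interchange law followed by $\alpha$ gives a path
\[
\bar\alpha\colon\ \Psi\big((gc)\circ(ug)\big)\simeq(gcf)\circ(gfu)\circ u\simeq u\simeq\Psi(1_g).
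\]

\begin{defin}
A \textbf{coherent adjunction} on $f$ consists of $g,u,c,\alpha$ as above, a path $\beta\colon(gc)\circ(ug)\simeq1_g$, and a \textbf{swallowtail} homotopy $\sigma\colon\Psi(\beta)\simeq\bar\alpha$.
\end{defin}

If $f$ is a $k$-morphism with $k<N$, freely adjoining this structure amounts to attaching six cells. These are one generator of dimension $k$, two generators of dimension $k+1$, two relations of type $(k+1,1)$ and one of type $(k+1,2)$.

\begin{prop}\label{prop:adj}
The space of coherent adjunctions on $f$ is contractible if $f$ has a right adjoint, and empty otherwise.
\end{prop}

\begin{proof}
A coherent adjunction gives an adjunction in the homotopy bicategory, which proves the second claim. Conversely, suppose that $u\colon1_a\to gf$ is the unit of an adjunction. For all $1$-morphisms $x$ and $y$ with sources $a$ and $b$ and a common target, the map
\[
\Map(xg,y)\to\Map(x,yf),\qquad z\mapsto(zf)\circ(xu)
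\]
is an equivalence, with inverse given by the counit.

Taking $x=1_a$ shows that $(g,u)$ is initial in the $\infty$-category of pairs $(g',u'\colon1_a\to g'f)$. So the pairs in which $u$ is a unit form a contractible space. Fix one. Taking $x=f$ and $y=1_b$ shows that the pairs $(c,\alpha)$ form a fibre of an equivalence, and so a contractible space. Finally, $\Psi$ is an equivalence, and the pairs $(\beta,\sigma)$ form the fibre over $\bar\alpha$ of the equivalence it induces on path spaces.
\end{proof}

In particular, the equivalence classes of $f^R$, $u(f)$ and $c(f)$ depend only on that of $f$.

\section{Handles}

This chapter proves the criterion of Theorem A. We first show that all the morphisms witnessing dualizability are whiskerings of handles, and then cancel handles against each other.

\subsection{The exchange principle}

Composition with a $d$-morphism, on either side, is a functor between $d$-fold Hom-categories; for $d=0$ it is the tensor product with an object. We call its effect on $k$-morphisms, for $k>d$, a \emph{whiskering}.

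\begin{defin}
For $k$-morphisms $x$ and $y$, we write $x\preceq y$ if $x$ can be obtained from $y$ by a finite sequence of whiskerings and equivalences. We write $x\approx y$ if $x\preceq y$ and $y\preceq x$.
\end{defin}

\begin{lem}\label{lem:whisker}
Suppose that $x\preceq y$.
\begin{enumerate}
\item If $y$ has a right adjoint, then so does $x$, and $x^R\preceq y^R$, $u(x)\preceq u(y)$ and $c(x)\preceq c(y)$. The same holds for left adjoints.
\item We have $x\otimes z\preceq y\otimes z$ for every $k$-morphism $z$.
\item Every closed set containing $y$ contains $x$.
\end{enumerate}
\end{lem}

\begin{proof}
It suffices to treat a single whiskering, by a $d$-morphism $w$. It induces a functor between $(k-1)$-fold Hom-categories, which gives (1). It is a composition or tensor product with $1_w$, which gives (3). For (2) with $d\geq1$, whisker $y\otimes z$ by the tensor product of $w$ with the identity of the $(d-1)$-dimensional source or target of $z$. For $d=0$, use the symmetry.
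\end{proof}

The following is a form of Lurie's exchange principle.

\begin{lem}[Exchange]\label{lem:exchange}
Suppose that $f$, $u(f)$ and $c(f)$ have right adjoints. Then
\begin{enumerate}
\item $f^R\dashv f$, with unit $c(f)^R$ and counit $u(f)^R$;
\item $c(u(f))\approx u(c(f))$.
\end{enumerate}
\end{lem}

\begin{proof}
Regard $f\colon a\to b$ as a $1$-morphism of $\HH$, and put $g=f^R$, $u=u(f)$ and $c=c(f)$. Passing to right adjoints in the two triangle identities gives $(fu^R)\circ(c^Rf)\simeq1_f$ and $(u^Rg)\circ(gc^R)\simeq1_g$. This is (1).

Let $\eta_u,\epsilon_u$ be the unit and counit of $u\dashv u^R$, and let $\eta_c$ be the unit of $c\dashv c^R$. Put $p=fu$ and $q=cf$, so that $p^R=fu^R$ and $q^R=c^Rf$. As $q\circ p\simeq1_f$, we have $p^R\circ q^R\simeq1_f$, and the unit
\[
\eta\colon\ 1_f\xrightarrow{\ f\eta_u\ }p^R\circ p\xrightarrow{\ p^R\circ(\eta_cf)\circ p\ }p^R\circ q^R\circ q\circ p
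\]
of the composite adjunction is invertible.

The $2$-morphisms $ux\colon x\to gfx$ form a pseudonatural transformation between endofunctors of $\HH(a,a)$. Using its constraint at $u^R$, define
\[
\epsilon'\colon\ u\circ u^R\simeq(gp^R)\circ(ugf)\longrightarrow g(p^R\circ q^R\circ q)\circ(ugf)\simeq1_{gf}.
\]
The middle arrow is a whiskering of $\eta_c$. The last equivalence comes from $p^R\circ q^R\simeq1$ and $(gq)\circ(ugf)\simeq((gc)\circ(ug))f\simeq1$. Thus $\epsilon'\preceq\eta_c$.

Consider the composite
\[
\tau\colon\ u\xrightarrow{\ u\circ\eta_u\ }u\circ u^R\circ u\xrightarrow{\ \epsilon'\circ u\ }u.
\]
The constraints at $u^R$ and at $u$ give equivalences
\[
u\circ u^R\circ u\simeq(gp^R)\circ(ugf)\circ u\simeq g(p^R\circ p)\circ u,
\]
whose composite is the constraint at $u^R\circ u$. By naturality of the constraints in $3$-morphisms, this identifies $u\circ\eta_u$ with $(gf\eta_u)\circ u$. It also identifies $\epsilon'\circ u$, up to an equivalence of its target, with $g(p^R\circ(\eta_cf)\circ p)\circ u$. Hence $\tau$ is $(g\eta)\circ u$ composed with equivalences, and so is invertible.

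By the triangle identities for $u\dashv u^R$, the map $\epsilon'$ is $\tau\circ u^R$ followed by $\epsilon_u$. Therefore $\epsilon_u\simeq\epsilon'\preceq\eta_c$. Reversing both the $2$-morphisms and the $3$-morphisms of $\HH$ interchanges $u$ with $c$ and $\epsilon_u$ with $\eta_c$, and preserves right adjoints of $2$-morphisms. So the same argument gives $\eta_c\preceq\epsilon_u$.
\end{proof}

\subsection{Handles detect dualizability}

The handles $h_{k,i}$ of the introduction are defined, up to equivalence, as soon as all handles of dimension less than $k$ have right adjoints.

\begin{lem}\label{lem:handles}
Suppose that all handles of $X$ of dimension less than $k$ have right adjoints. Then
\begin{enumerate}
\item $c(h_{j,i})\approx h_{j+1,i+1}$ for $0\le i\le j<k$;
\item $h_{j,i}^R\approx h_{j,j-i}$ for $1\le j<k$ and $0\le i\le j$.
\end{enumerate}
\end{lem}

\begin{proof}
We argue by induction on $j$, using Lemma \ref{lem:whisker}(1) throughout. Part (1) holds by definition if $i=j$. Otherwise $h_{j,i}=u(f)$ with $f=h_{j-1,i}$, and $c(f)\approx h_{j,i+1}$ has a right adjoint. By Lemma \ref{lem:exchange},
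\[
c(h_{j,i})\approx u(c(f))\approx u(h_{j,i+1})=h_{j+1,i+1}.
\]

For (2), Lemma \ref{lem:exchange} gives $u(f)^R\simeq c(f^R)$ and $c(f)^R\simeq u(f^R)$ for every handle $f$ of dimension $j-1$. If $j=1$, we conclude because the symmetry gives $u(X^\vee)\simeq u(X)$ and $c(X^\vee)\simeq c(X)$. If $j\geq2$ and $i<j$, then
\[
h_{j,i}^R\simeq c(h_{j-1,i}^R)\approx c(h_{j-1,j-1-i})\approx h_{j,j-i}.
\]
Finally, $h_{j,j}^R\simeq u(h_{j-1,j-1}^R)\approx u(h_{j-1,0})=h_{j,0}$.
\end{proof}

\begin{prop}\label{prop:detect}
An object is $n$-dualizable if and only if all its handles of dimension less than $n$ have right adjoints.
\end{prop}

\begin{proof}
If $X$ is $n$-dualizable, then $h_{k,i}\in S_k$ by induction on $k$. Conversely, put $S_0=\{X,X^\vee\}$, and for $1\le k<n$ let $S_k$ consist of all $x$ with $x\preceq h_{k,i}$ for some $i$. By Lemma \ref{lem:handles}(2), such an $x$ also satisfies $x\preceq h_{k,k-i}^R$. By Lemma \ref{lem:whisker}(1), it therefore has both adjoints, and they lie in $S_k$. Each of these adjunctions has its left adjoint in $S_k$, so its unit and counit lie in $S_{k+1}$ by Lemmas \ref{lem:whisker}(1) and \ref{lem:handles}(1). The units and counits for $S_0$ are equivalent to $h_{1,0}$ and $h_{1,1}$.
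\end{proof}

\subsection{Cancellation}

In this section $X$ is $k$-dualizable, with $2\le k\le N$, and we write $h_i=h_{k,i}$. Geometrically, handles of consecutive indices cancel and leave behind a trivial sheet, which a handle of intermediate index can absorb. The next lemma is the algebraic form of these two facts.

\begin{lem}\label{lem:cancel}
\leavevmode
\begin{enumerate}
\item For $0\le i<k$ there are composable $k$-morphisms $x_i\preceq h_i$ and $y_i\preceq h_{i+1}$ such that $1_X\preceq y_i\circ x_i$.
\item For $0<i<k$ we have $h_i\preceq h_i\otimes1_X$.
\end{enumerate}
\end{lem}

\begin{proof}
For any $f$ with a right adjoint, a triangle identity provides composable $x\preceq u(f)$ and $y\preceq c(f)$ with $y\circ x\simeq1_f$. We apply this to $f=h_{k-1,i}$ and use Lemma \ref{lem:handles}(1). To prove (1), it remains to show that $1_X\preceq1_w$, as $k$-morphisms, for every handle $w$ of dimension $j<k$.

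This is clear for $j=0$. Otherwise $w$ is $u(f)$ or $c(f)$ for a handle $f$ of dimension $j-1$. One of the $j$-morphisms $x,y$ associated to $f$, say $x$, then satisfies $x\preceq w$. The same whiskerings show that $1_x\preceq1_w$, and whiskering by $y$ shows that $1_f\preceq1_x$. We conclude by induction on $j$.

For (2), Lemma \ref{lem:handles}(1) shows that $h_i\approx z$, where $z$ is obtained from $h_{2,1}=u(\ev)$ by repeatedly taking units and counits. Such a $z$ lies in $\M(Y,Y)$, where $Y=X\otimes X^\vee$. By Lemma \ref{lem:whisker}(2), it suffices to show that $z\preceq z\otimes1_X$.

Tensor $z\otimes1_X$ with $X^\vee$, reorder the factors, and precompose with $Y\otimes\coev$. By functoriality of the tensor product, the result is equivalent to $z$ postcomposed with $Y\otimes\coev$. Since $Y\simeq X^\vee\otimes X$, a triangle identity shows that $Y\otimes\coev$ has a retraction, and postcomposing with it recovers $z$. All these operations are whiskerings, because $k\ge2$.
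\end{proof}

\begin{defin}
We put $\Gamma_0=\{X\}$, $\Gamma_1=\{h_{1,0},h_{1,1}\}$ and, for $k\ge2$,
\[
\Gamma_k=\{\,h_{k,0},\ h_{k,1}\otimes\cdots\otimes h_{k,k-1},\ h_{k,k}\,\}.
\]
\end{defin}

\begin{prop}\label{prop:generate}
A closed set $\A\subseteq\pi_0\M_k$ containing $\Gamma_k$ contains all the handles $h_0,\ldots,h_k$.
\end{prop}

\begin{proof}
For a finite multiset $S$ of indices, put $h_S=\bigotimes_{i\in S}h_i$. Call $S$ \emph{good} if $h_S\otimes1_{X^{\otimes r}}\in\A$ for some $r$, and hence for all larger $r$. We write $\sqcup$ for the sum of multisets and $K^+=\{i+1\mid i\in K\}$. We claim that for $K\subseteq\{0,\ldots,k-1\}$,
\begin{equation}\label{eq:rule}
S\sqcup K\text{ and }T\sqcup K^+\text{ are good}\quad\Longrightarrow\quad S\sqcup T\text{ is good}.
\end{equation}
Indeed, let $s$ be the source of $h_T$ and $t$ the target of $h_S$. For large $r$, Lemma \ref{lem:whisker} shows that $\A$ contains both of
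\[
h_S\otimes1_s\otimes\bigotimes_{i\in K}x_i\otimes1_{X^{\otimes r}},
\qquad
1_t\otimes h_T\otimes\bigotimes_{i\in K}y_i\otimes1_{X^{\otimes r}}.
\]
These are composable, with composite $h_S\otimes h_T\otimes\bigotimes_{i\in K}(y_i\circ x_i)\otimes1_{X^{\otimes r}}$. By Lemmas \ref{lem:cancel}(1) and \ref{lem:whisker}, we may replace each $y_i\circ x_i$ by $1_X$ without leaving $\A$. This proves \eqref{eq:rule}.

By assumption, $\{0\}$, $\{k\}$ and the interval $[1,k-1]$ are good. Taking tensor products, so are $[0,k-1]$ and $[1,k]$. We now apply \eqref{eq:rule} in three ways, with $1\le j\le k-2$.
\begin{itemize}
\item With $S=\emptyset$, $T=\{1\}$ and $K=[1,k-1]$, it shows that $\{1\}$ is good.
\item With $S=\{j\}$, $T=\{j+1\}$ and $K=[0,k-1]\setminus\{j\}$, it shows that $\{j,j+1\}$ is good.
\item With $S=\emptyset$, $T=\{j+1\}$ and $K=\{j-1\}$, it then shows that $\{j+1\}$ is good whenever $\{j-1\}$ is.
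\end{itemize}
By induction, $\{i\}$ is good for every $0<i<k$. Repeated use of Lemma \ref{lem:cancel}(2) gives $h_i\preceq h_i\otimes1_{X^{\otimes r}}$ for all $r$, so that $h_i\in\A$.
\end{proof}

\begin{thm}[Three adjoints in each dimension]\label{thm:three}
For $0\le k<N$, a $k$-dualizable object is $(k+1)$-dualizable if and only if the members of $\Gamma_k$ have right adjoints.
\end{thm}

\begin{proof}
The $k$-morphisms with a right adjoint form a closed set. For $k\ge 2$, Proposition \ref{prop:generate} shows that this set contains $\Gamma_k$ exactly when it contains all handles of dimension $k$. For $k\le1$ the same is true by definition. Now apply Proposition \ref{prop:detect}.
\end{proof}

\section{Coherence for fully dualizable objects}

We now turn the criterion into a property-like structure.

\begin{defin}
A \textbf{coherent $n$-dual structure} consists of an object $X$ together with, successively for $k=0,\ldots,n-1$, a coherent adjunction on each member of $\Gamma_k$.
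\end{defin}

To make this precise, we construct the category $\F_n$ that classifies such structures. Let $\F_0$ be free on one object $X$. Suppose that $\F_k$ has been defined and that $X$ is $k$-dualizable in it. Choose representatives in $\F_k$ of the members of $\Gamma_k$, and let $\F_{k+1}$ be obtained by attaching a coherent adjunction to each. By Theorem \ref{thm:three}, $X$ is $(k+1)$-dualizable in $\F_{k+1}$, so the construction can continue.

For $n\ge2$ we attach $1+2+3(n-2)=3n-3$ adjunctions. Hence $\F_n$ has a presentation with $1+6(3n-3)=18n-17$ cells.

\begin{thm}[Coherence for fully dualizable objects]\label{thm:coherence}
For $n\le N$ and every symmetric monoidal category $\M$, evaluation at $X$ identifies $\Map^\otimes(\F_n,\M)$ with the union of those components of $\M_0$ that consist of $n$-dualizable objects.
\end{thm}

\begin{proof}
This is clear for $n=0$. The fibre of
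\[
\Map^\otimes(\F_{k+1},\M)\to\Map^\otimes(\F_k,\M)
\]
over a functor $Z$ is the product of the spaces of coherent adjunctions on the members of $Z(\Gamma_k)$. As $Z$ preserves adjunctions and tensor products, $Z(\Gamma_k)$ is the set $\Gamma_k$ of the object $Z(X)$. By Proposition \ref{prop:adj} and Theorem \ref{thm:three}, the fibre is contractible if $Z(X)$ is $(k+1)$-dualizable and empty otherwise. The result follows by induction.
\end{proof}

In particular, $\F_n$ does not depend on the choices made. For $n=2$ the structure consists of coherent adjunctions on $X$, $\coev$ and $\ev$. In contrast to \cite{Pst}, the Serre autoequivalence is not part of the data, and the target need not be a bicategory.

\section{Minimal presentations}

In this chapter we prove Theorem C. The upper bound combines handle cancellation with a general argument about relations. The lower bound comes from evaluating $\F_n$ in categories of cospans. Throughout, $1\le n\le N$.

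\subsection{Three generators suffice}

Put $G_0=\{X,X^\vee\}$, $G_k=\Gamma_k$ for $1\le k\le n$, and $G_k=\emptyset$ for $n<k\le N$.

\begin{prop}\label{prop:all}
The only closed set of $k$-morphisms of $\F_n$ containing $G_k$ is $\pi_0(\F_n)_k$.
\end{prop}

\begin{proof}
Let $\A$ be such a set. We claim that $(\F_n)_\A$ contains all handles of dimension $j\le n$ and, for $j<n$, their right adjoints. For $j<k$ there is nothing to prove. For $j=k$, the claim holds by the definition of $G_k$, Proposition \ref{prop:generate} and Lemma \ref{lem:handles}(2). For $j>k$, it holds because the $k$-dimensional sources and targets of these morphisms are identities, or composites of $k$-dimensional handles and their right adjoints.

The units and counits of these adjunctions lie in $(\F_n)_\A$ as well, for the same reasons and by Lemma \ref{lem:handles}(1). So $X$ is $n$-dualizable in $(\F_n)_\A$, by Proposition \ref{prop:detect}. Theorem \ref{thm:coherence} now gives a functor $\F_n\to(\F_n)_\A$ preserving $X$, and shows that its composite with the inclusion is equivalent to the identity.
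\end{proof}

Call a map of symmetric monoidal categories a \emph{finite extension} if it is obtained by attaching finitely many cells, and a \emph{finite quotient} if these cells can all be taken to be relations.

\begin{lem}\label{lem:tietze}
Let $A\to B$ be a finite extension, and let $A\to B'$ be a finite extension (resp.\ finite quotient). Then every map $B\to B'$ under $A$ is a finite extension (resp.\ finite quotient).
\end{lem}

\begin{proof}
The fold of a cell is a relation, and forming folds commutes with pushouts. The fold of a composite $A\to A'\to B$ factors as $B\sqcup_AB\to B\sqcup_{A'}B\to B$, where the first map is a pushout of the fold of $A\to A'$. By induction, the fold of a finite extension is a finite quotient.

Now factor the given map as $B\to B\sqcup_AB'\to B'$. The first map is a pushout of $A\to B'$, and the second is a pushout of the fold of $A\to B$.
\end{proof}

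\begin{thm}\label{thm:upper}
The category $\F_n$ has a finite presentation with exactly $|G_k|$ generators of dimension $k$, for each $k$.
\end{thm}

\begin{proof}
Given a map $Q\to\F_n$, let $\mathcal{J}(Q)$ be the $\infty$-category of factorizations $Q\to B\to\F_n$ in which the first map is a finite quotient. It has an initial object and, by Lemma \ref{lem:tietze}, pushouts. It is therefore filtered. Let $L(Q)$ be the colimit of the categories $B$.

The map $L(Q)\to\F_n$ has the right lifting property against all relations. Indeed, the source of a cell is compact, so a lifting problem factors through some $B$, and attaching that relation to $B$ solves it. Hence, for the maps $\theta_k$ of \eqref{eq:theta}, all iterated diagonals are surjective on components. This means that each $\theta_k$ is an inclusion of components. By induction on $k$, so is $L(Q)_k\to(\F_n)_k$. In particular, if this map is an equivalence in dimensions below $k$, then its image in dimension $k$ is a closed set.

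We construct finitely presented categories $Q_k$ over $\F_n$, such that $L(Q_k)\to\F_n$ is an equivalence on $j$-morphisms for all $j\le k$. Let $Q_{-1}$ be initial. Given $Q_{k-1}$, the boundaries of the members of $G_k$ lift to $L(Q_{k-1})$, and hence to some $B\in\mathcal{J}(Q_{k-1})$. Let $Q_k$ be obtained from $B$ by attaching a generator for each member of $G_k$, mapping to that member.

The image of $L(Q_k)$ contains that of $L(Q_{k-1})$, since finite quotients can be pushed out along $Q_{k-1}\to Q_k$. In dimension $k$, it is thus a closed set containing $G_k$. By Proposition \ref{prop:all} it is everything, which completes the induction.

It follows that $L(Q_N)\simeq\F_n$. Since $\F_n$ is finitely presented, it is compact, so its identity factors as $\F_n\to B\to\F_n$ with $B\in\mathcal{J}(Q_N)$. The category $B$ has a finite presentation with the required generators.

We finish by applying Lemma \ref{lem:tietze} twice. With $A$ initial, it shows that $\F_n\to B$ is a finite extension. With $A=B'=\F_n$, it then shows that $B\to\F_n$ is a finite quotient. So $\F_n$ is obtained from $B$ by attaching finitely many relations.
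\end{proof}

\subsection{Three generators are necessary}

Let $\mathcal{D}$ be an $\infty$-category with finite colimits. By Haugseng's theorems \cite[Theorems 1.2 and 1.4]{Hau}, applied to $\mathcal{D}^{op}$, there is a symmetric monoidal $(\infty,n)$-category $\Cospan_n(\mathcal{D})$ in which every object is $n$-dualizable. Its objects are those of $\mathcal{D}$, its tensor product is the coproduct, and its Hom-categories are the categories $\Cospan_{n-1}(\mathcal{D}_{a\sqcup b/})$.

Thus a $k$-morphism, for $1\le k\le n$, is a cospan $s\to w\leftarrow t$ under a boundary object $\partial$, which is initial if $k=1$. The top composition is the usual composition of cospans. Each of the other compositions, and the tensor product, produces
\begin{equation}\label{eq:glue}
s\sqcup_zs'\to w\sqcup_zw'\leftarrow t\sqcup_zt'
\end{equation}
for an object $z$ mapping to $\partial$ and $\partial'$. The new boundary maps to this cospan through $\partial\sqcup_z\partial'$.

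For $k<n$, the right adjoint of a cospan is the reversed cospan. The unit and counit are
\begin{equation}\label{eq:units}
s\to w\leftarrow w\sqcup_tw,\qquad w\sqcup_sw\to w\leftarrow t,
\end{equation}
and the boundary of the unit is $s\sqcup_\partial s$. With $s$, $t$ and $\partial$ initial, the same formulas give the coevaluation and evaluation of an object $w$.

\begin{thm}\label{thm:lower}
Every presentation of $\F_n$ has at least two generators in each of the dimensions $0$ and $1$, and at least three in each dimension $2\le k\le n$.
\end{thm}

\begin{proof}
For dimension $0$, map $\F_n$ to the discrete group $\mathbb{Z}$ by $X\mapsto1$, so that $X^\vee\mapsto-1$. By Lemma \ref{lem:cells}, some generator has positive image and some generator has negative image.

For $k\geq1$, let $\mathcal{D}$ be the category of finite sets, and map $\F_n$ to $\Cospan_n(\mathcal{D})$ by sending $X$ to a point. Consider the sets of $k$-morphisms defined by the following conditions.
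\begin{itemize}
\item[$\A_1$:] If $s$ is empty, then so is $t$.
\item[$\A_2$:] If $t$ is empty, then so is $s$.
\item[$\A_3$:] The maps $\partial\to s$ and $\partial\to t$ induce the same equivalence relation on $\partial$.
\end{itemize}
Each set contains the identities and is stable under the top composition. The first two are stable under \eqref{eq:glue}, since a pushout of sets is empty only when both pieces are. So is the third, because the relation induced by $\partial\sqcup_z\partial'\to s\sqcup_zs'$ is generated by those induced by $\partial\to s$ and $\partial'\to s'$. Hence all three sets are closed.

By \eqref{eq:units}, $w$ is a point for every handle. The handle $h_{k,0}$ has empty source and non-empty target, so it is not in $\A_1$. Dually, $h_{k,k}$ is not in $\A_2$.

Let $k\ge2$. The handle $h_{k,1}$ is obtained from $\ev$ by taking units $k-1$ times, so its source $s$ has two elements. Its boundary is a union of two copies of $s$. Each copy maps bijectively to the source, while its map to the target factors through a copy of the point $w$. So $h_{k,1}$ is not in $\A_3$.

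By Lemma \ref{lem:cells}, for each of $\A_1$, $\A_2$ and, when $k\geq2$, $\A_3$, some generator of dimension $k$ has image outside that set. These generators are distinct. Outside $\A_1$ only $s$ is empty, and outside $\A_2$ only $t$ is empty. Outside $\A_3$ neither is empty, as $\partial$ is not.
\end{proof}

\begin{cor}\label{cor:adjunctions}
One cannot obtain $\F_n$ from $\F_0$ by freely adjoining fewer than $n$ adjoints. For $k\ge1$, one cannot obtain $\F_{k+1}$ from $\F_k$ by freely adjoining a single adjoint.
\end{cor}

\begin{proof}
Adjoining $a$ adjoints to $\F_0$ gives a presentation with $3a+1$ generators, so $a\ge n$. The presentation of $\F_k$ from Chapter 3 has no generators of dimension $k+1$. One adjunction adds at most two, whereas $\F_{k+1}$ needs three.
\end{proof}

\subsection{Independence of the conditions}

We now show that no handle is redundant. It follows that none of the three conditions of Theorem A can be dropped, and that the tensor product there cannot be replaced by a shorter list of handles. The construction is based on the strong Morse inequalities.

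\begin{prop}\label{prop:independent}
Let $n\ge2$ and $0\le i\le n-1$. There is an $(n-1)$-dualizable object in a symmetric monoidal $(\infty,n)$-category for which $h_{n-1,j}$ has a right adjoint if and only if $j\ne i$.
\end{prop}

\begin{proof}
Let $\mathcal{D}$ be the $\infty$-category of perfect complexes over $\mathbb{Q}$. For an $n$-morphism $x=(s\to w\leftarrow t)$ of $\Cospan_n(\mathcal{D})$, put
\[
\varphi(x)=\sum_{l\le i}(-1)^{i-l}\dim H_l(w/s),
\]
where $w/s$ is the cofibre. This vanishes on equivalences and is additive under \eqref{eq:glue}. For a top composite with outer terms $s$ and $t'$, there is a cofibre sequence $w/s\to(w\sqcup_tw')/s\to w'/t$. Truncating its long exact sequence in degree $i$ shows that $\varphi(y\circ x)\le\varphi(x)+\varphi(y)$.

Let $\mathbb{E}$ have the same morphisms as $\Cospan_n(\mathcal{D})$ in dimensions below $n$. Its $n$-morphisms are the pairs $(x,m)$ with $m\in\mathbb{Z}$ and $m\ge\varphi(x)$, and the integers add under all compositions and the tensor product. By subadditivity, this defines a symmetric monoidal $n$-fold Segal subspace of the product of $\Cospan_n(\mathcal{D})$ with the strict $n$-fold delooping of $\mathbb{Z}$. Its invertible $n$-morphisms are the pairs $(x,0)$ with $x$ invertible, so it is complete.

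The object $X=\mathbb{Q}$ is $(n-1)$-dualizable in $\mathbb{E}$, since this involves no non-invertible $n$-morphisms. Let $u$ and $c$ be the unit and counit of $h_{n-1,j}$ in $\Cospan_n(\mathcal{D})$, which are unique up to equivalence. Lifts $(u,m)$ and $(c,m')$ satisfy the triangle identities exactly when $m+m'=0$. So $h_{n-1,j}$ has a right adjoint in $\mathbb{E}$ if and only if $\varphi(u)+\varphi(c)\le0$.

By \eqref{eq:units}, taking a unit preserves $w/s$ and taking a counit suspends it. Hence $w/s$ is $\mathbb{Q}[j]$ for $u$ and $\mathbb{Q}[j+1]$ for $c$. The sum $\varphi(u)+\varphi(c)$ is therefore $1$ if $j=i$ and $0$ otherwise.
\end{proof}

\begin{rem}
The symmetry was used only to reorder tensor factors and to see that $X$ is a right dual of $X^\vee$. A braiding suffices for both. Theorems A, B and C therefore hold, with the same proofs, for $E_m$-monoidal categories with $m\ge2$.
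\end{rem}

\subsection{Future directions}

Theorem C settles the number of generators, but we have not determined two related numbers.

The first is the least number of adjoints needed to pass from $k$-dualizability to $(k+1)$-dualizability. By Corollary \ref{cor:adjunctions} and Theorem \ref{thm:three}, it is two for $k=1$, and either two or three for $k\ge2$.

The second is the least total number of cells in a presentation of $\F_n$, which for $n\geq2$ lies between $3n+1$ and $18n-17$. The proof of Theorem \ref{thm:upper} gives no bound on the number of relations. We do not know whether $3n+1$ generators and a linear number of relations can be achieved together.

\end{document}
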